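\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
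\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}

\begin{document}

\title{The motivic Bertini theorem for arbitrary Taylor conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic Bertini theorem of Bilu and Howe approximates the density of sections satisfying a Taylor condition by a motivic Euler product, provided that the complementary condition is admissible. We remove this hypothesis and find the optimal error term. For every constructible Taylor condition, the density is approximated either by the Euler product or by zero. The exponent in the error term is an explicit minimum over curves, and it is best possible for every projective variety, every coherent sheaf, every order, and every prescribed lower bound on the local codimensions. The non-admissible case is a geometric form of the second Borel--Cantelli lemma, which we prove using the divisibility of Frobenius eigenvalues.
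\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the theorem that we improve and the earlier work on it. Our results are stated in section \ref{subsec.results}.

\subsection{Motivation}

\subsubsection{Bertini theorems and Euler products}
Poonen \cite{poonen} showed that, over a finite field, the proportion of degree $d$ hypersurfaces whose Taylor expansions obey suitable local conditions tends to the product of the local probabilities. For the condition of smoothness, Vakil and Wood \cite{vw} found a counterpart in the Grothendieck ring of varieties. Bilu and Howe \cite[Theorems A and B]{bh} extended this to constructible conditions on $r$-jets, using the motivic Euler products of \cite{bilu}.

On $\bbP^n$ their theorem assumes that, away from $M$ points, the forbidden jets form a set of codimension at least $n+1$. This hypothesis is called admissibility. The conclusion is that the motivic density agrees with an Euler product, up to an error of dimension at most $M-\lfloor d/(r+1)\rfloor$.

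\subsubsection{Admissibility}
When admissibility fails, the sum of the local probabilities of failure diverges, and the second Borel--Cantelli lemma suggests that the density should be close to zero. Motivic inclusion-exclusion does not give this, because its terms no longer decrease in dimension. A Chern class computation does not give it either: the forbidden set need not be closed, and the points where a special section meets its closure may all lie on its boundary. One has to show that such sections are rare.

\subsubsection{The error term}
The closest earlier work on the error term is by Banerjee \cite{banerjee}, and it concerns the condition of smoothness. For a smooth projective variety of dimension $n$, he improves the exponent of Vakil and Wood by a factor of $n$, and for $\bbP^n$ he identifies a secondary term coming from plane cubics. We take from that paper the idea that the error is governed by configurations on curves of low degree. Cohomological analogs of the Bertini theorem are proved in \cite{tommasi, aumonier, das-howe}, and arithmetic analogs for some further Taylor conditions in \cite{bertucci}. All of these works concern admissible conditions.

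\subsection{Results}\label{subsec.results}

\subsubsection{Taylor conditions}
Let $K$ be a field. We write $\calM_K$ for the Grothendieck ring of $K$-varieties, taken modulo radicial surjective maps as in \cite[\S 2]{bh}, with $\bbL=[\bbA^1]$ inverted. The subgroup $\Fil_a$ is generated by the classes $[Y]\bbL^{-j}$ with $\dim Y-j\le a$, and $\widehat{\calM}_K$ is the completion for this filtration.

Fix a projective variety $X/K$, an ample line bundle $\calL$, a coherent sheaf $\calF$, and an integer $r\ge 0$. Put $\calF(d)=\calF\otimes\calL^d$ and $V_d=H^0(X,\calF(d))$. The $r$-jets of $\calF(d)$ form a space $\bbV(\calP^r\calF(d))$ over $X$, whose fiber at a geometric point $x$ is the vector space $\calF(d)_x/\mathfrak m_x^{r+1}$. A \emph{Taylor condition} is a constructible subset $T$ of this space. We write $T^c$ for its complement, and $V_d^T\subset V_d$ for the constructible set of sections whose jet lies in $T$ at every geometric point.

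\begin{definition}\label{def.admissible}
The set $T^c$ is \emph{admissible} if, for every irreducible subvariety $Y\subset X_{\overline K}$ of positive dimension, the fiber $T^c_x$ has codimension greater than $\dim Y$ for general $x\in Y$. We put
\[
\calE(T)=\prod_{x\in X}\Big(1-\frac{[T^c]_x}{[\bbV(\calP^r\calF(d))]_x}\,t\Big)\Big|_{t=1}
\]
if $T^c$ is admissible, and $\calE(T)=0$ otherwise.
\end{definition}

Stratifying $X$ by the codimension of $T^c_x$ shows that admissible means $M$-admissible for some $M$ in the sense of \cite{bh}.

\subsubsection{Projective space}
For $X=\bbP^n$, $\calL=\calO(1)$ and $\calF=\calO$, our result has no unspecified constants.

\begin{maintheorem}\label{thm.A}
Let $n\ge1$ and $r,d\ge0$, put $m=\lfloor (d+1)/(r+1)\rfloor$, and let $T$ be any Taylor condition of order $r$ on the line bundle $\calO(d)$ on $\bbP^n_K$.
\begin{enumerate}
\item If $T^c$ is admissible, then $[V_d^T]/[V_d]\equiv\calE(T) \bmod \Fil_{-m}$.
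\item If $T^c$ is not admissible, then $V_d^T$ has codimension at least $m-1$ in $V_d$.
\end{enumerate}
If $K$ is algebraically closed, the bound in (1) is attained for all $n$, $r$ and $d$, and the bound in (2) is attained for $r=0$.
\end{maintheorem}

Thus the formula of \cite[Theorem A]{bh} holds for all Taylor conditions at once, with no dependence on $M$. In particular, admissibility is necessary for a non-zero limiting density.

\subsubsection{Generalization}
If the forbidden jets have large codimension along the curves of low degree, the error is smaller. To measure this, define a \emph{profile} to be a constructible function $c:X\to\bbZ_{\ge0}\cup\{\infty\}$ whose finite values $c(x)$ are at most the dimension of the space of jets at $x$. We say that $T$ \emph{has profile at least $c$} if $T^c_x$ has codimension at least $c(x)$ for every $x$, the empty set having codimension $\infty$. Put
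\[
\kappa(c)=\min_C\ (\calL\cdot C)\cdot\max\{1,\ c(C)-1\},
\]
where $C$ runs over the integral curves in the support of $\calF_{\overline K}$, and $c(C)$ is the value of $c$ at a general point of $C$.

\begin{maintheorem}\label{thm.B}
Fix $X$, $\calL$, $\calF$, $r$, and a profile $c$ with $\kappa=\kappa(c)<\infty$.
\begin{enumerate}
\item There is a constant $B$ such that, for every $d\ge 0$ and every Taylor condition $T$ on $\calF(d)$ of profile at least $c$,
\[ \frac{[V_d^T]}{[V_d]}-\calE(T)\ \in\ \Fil_{B-\kappa d/(r+1)}. \]
\item If $K$ is algebraically closed, there is a constant $B'$ such that, for every large $d$, some Taylor condition $T$ on $\calF(d)$ of profile at least $c$, with admissible complement, satisfies
\[ \frac{[V_d^T]}{[V_d]}-\calE(T)\ \notin\ \Fil_{-B'-\kappa d/(r+1)}. \]
\end{enumerate}
\end{maintheorem}

Part (1) also holds over an arbitrary base variety (Corollary \ref{cor.families}).

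\begin{example}
Every Taylor condition has profile at least $0$, and $\kappa(0)$ is the least degree $\delta$ of a curve in the support of $\calF$. So \cite[Theorem B]{bh} holds with no hypothesis on $T$, and the optimal exponent in its error term $O(\bbL^{-\epsilon d})$ is $\epsilon=\delta/(r+1)$. The value obtained in \cite{bh} is $1/(\alpha(r+1))$, where $\calL^\alpha$ is very ample.
\end{example}

\begin{example}
On $\bbP^n$, suppose that every fiber $T^c_x$ has codimension at least $n+1$. Then the error is $O(\bbL^{-nd/(r+1)})$, which improves the exponent of \cite{bh} by a factor of $n$. This applies, for instance, to smooth complete intersections cut out by forms of degree $d$. For smooth hypersurfaces it is the bound of \cite{banerjee} recalled above.
\end{example}

\subsection{Questions}
Theorem \ref{thm.B} determines the worst error within each profile, and leaves two finer questions open.
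\begin{enumerate}
\item What is the error for an individual condition? It can be smaller because of cancellation, as \cite{banerjee} shows for smooth hypersurfaces in $\bbP^n$.
\item What is the optimal bound among non-admissible conditions alone? The examples in Theorem \ref{thm.B}(2) have admissible complement, so they do not answer this.
\end{enumerate}

\subsection{Outline}
In section \ref{sec.problems} we set up the problem for a general space of sections and weaken the notion of $m$-generation used in \cite{bh}. Sections \ref{sec.admissible} and \ref{sec.nonadmissible} treat admissible and non-admissible conditions under this weaker assumption. In section \ref{sec.curves} we show that small dependent configurations concentrate on curves. The upper bounds are deduced in section \ref{sec.upper}, and their optimality is proved in section \ref{sec.optimal}.

\section{Motivic probability problems}\label{sec.problems}

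A purely inseparable extension of $K$ changes neither $\calM_K$ nor its filtration, so we assume that $K$ is perfect. Points are geometric points unless we say otherwise.

\subsection{The problems}
Let $X$ be a quasi-projective variety and $\calB$ a coherent sheaf on $X$. Its geometric realization $\bbV(\calB)$ is a union of vector bundles over the strata of a stratification of $X$ \cite[\S4]{bh}. Write $b(x)$ for the dimension of the fiber $\calB|_x$. Let $V$ be a vector space of dimension $N$ with a linear map to $H^0(X,\calB)$, and write $f(x)\in\calB|_x$ for the value of $f\in V$ at $x$. For Taylor conditions, $\calB=\calP^r\calF(d)$, $V=V_d$, and $f(x)$ is the jet of $f$.

Let $T\subset\bbV(\calB)$ be constructible, with complement $Z$. Put
\[
c_Z(x)=b(x)-\dim Z_x,\qquad Z(f)=\{x: f(x)\in Z_x\},\qquad V^T=\{f: Z(f)=\emptyset\}.
\]
Admissibility and $\calE(T)$ are defined as in Definition \ref{def.admissible}.

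A set or tuple of distinct points $x_1,\dots,x_u$ is \emph{independent} if $V_{\overline K}\to\bigoplus_i\calB|_{x_i}$ is surjective, and \emph{dependent} otherwise. The space $V$ is \emph{$m$-generating} if every set of at most $m$ points is independent.

\subsection{Inclusion-exclusion and Euler products}
Let $\calQ$ be the set of finite sequences $\mu=(m_1,\dots,m_k)$ of positive integers, including the empty sequence, and put $|\mu|=\sum m_i$ and $\|\mu\|=k$. The space $\Conf^\mu(X)$ parameterizes configurations of $|\mu|$ distinct points, of which $m_i$ carry the label $i$. Let $\Conf^\mu_X(Z)$ be the space of such configurations together with an element of $Z_x$ at each point $x$. For a constructible set $E\subset\Conf^\mu(X)$, put
\[ P_Z(E)=\sum_j\big[\Conf^\mu_X(Z)|_{E_j}\big]\,\bbL^{-j}, \]
where $E_j\subset E$ is the locus on which $\sum b(x_i)=j$. We use three facts from \cite{bh}.
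\begin{enumerate}
\item[(F1)] \cite[\S7.2]{bh} If $Y'\to Y$ is quasi-finite, the complement of its image has class $\sum_{\mu\in\calQ}(-1)^{\|\mu\|}[\Conf^\mu_{/Y}(Y')]$, where the configurations are taken in the fibers.
\item[(F2)] \cite[\S\S6.1, 6.3]{bh} Motivic Euler products are multiplicative for decompositions of $X$, and
\[ \prod_{x\in X}\Big(1-\frac{[Z]_x}{[\bbV(\calB)]_x}t\Big)=\sum_{\mu\in\calQ}(-1)^{\|\mu\|}P_Z(\Conf^\mu(X))\,t^{|\mu|}. \]
\item[(F3)] \cite[\S4.3]{bh} A surjection of vector bundles is piecewise trivial. So, if every configuration in $E$ is independent, then $\{(f,\Gamma)\in V\times E:\Gamma\subset Z(f)\}$ has class $\bbL^NP_Z(E)$.
\end{enumerate}

\subsection{The cost of a family of configurations}
For an irreducible subvariety $Y\subset X^u_{\overline K}$, write $c_Z(Y)$ for the value of $c_Z(x_1)+\dots+c_Z(x_u)$ at a general point of $Y$. The \emph{cost} of a constructible set $E\subset X^u$ is
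\[ w_Z(E)=\min\{c_Z(Y)-\dim Y:\ Y\subset E\text{ irreducible}\}, \]
with $w_Z(\emptyset)=\infty$. The cost of a subset of $\Conf^\mu(X)$ is that of its preimage in $X^{|\mu|}$. Shrinking $E$ or increasing $c_Z$ can only increase the cost, and the cost of a finite union is the minimum of the costs.

\begin{lemma}\label{lem.cost}\hfill
\begin{enumerate}
\item $P_Z(E)\in\Fil_{-w_Z(E)}$. If every member of $E$ is independent, then the set $\{(f,\Gamma)\in V\times E:\Gamma\subset Z(f)\}$ has dimension at most $N-w_Z(E)$.
\item Suppose that $c_Z(Y)\ge\dim Y+e$ for every irreducible $Y\subset X_{\overline K}$, points included. If every tuple in $E\subset X^u$ has a subtuple in $E'\subset X^{u'}$, then $w_Z(E)\ge w_Z(E')+e(u-u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), stratify $E$ so that each $b(x_i)$ and $c_Z(x_i)$ is constant, and count dimensions. For (2), we may assume that the subtuple consists of the first $u'$ coordinates. The dimension of an irreducible $Y\subset E$ is at most the sum of the dimensions of its images in $X^{u'}$ and in the other $u-u'$ factors, and $c_Z$ is additive over these images.
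\end{proof}

\begin{definition}
A tuple is \emph{critical} if it is independent and can be made dependent by adding one point of $X$. Let $\Crit_u\subset X^u$ be the constructible set of critical $u$-tuples. For an integer $\theta\ge1$, we say that $V$ is \emph{$\theta$-generating along $Z$} if
\[ w_Z(\Crit_u)\ge\theta\qquad\text{for all }0\le u<\theta. \]
\end{definition}

If $V$ is $m$-generating, then $\Crit_u$ is empty for $u<m$, so $V$ is $m$-generating along every $Z$.

\section{Admissible conditions}\label{sec.admissible}

This section refines the inclusion-exclusion argument of \cite{vw} and \cite[\S9]{bh}. We sieve only with independent configurations, and we impose the conditions at the exceptional points first, so that these points cause no loss.

\subsection{The approximation theorem}

\begin{theorem}\label{thm.admissible}
If $Z$ is admissible and $V$ is $\theta$-generating along $Z$, then
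\[ [V^T]\bbL^{-N}\equiv\calE(T)\mod\Fil_{-\theta}. \]
\end{theorem}

\begin{proof}
By admissibility, the set $A=\{x:c_Z(x)=0\}$ is finite. Put $X'=X\setminus A$, and let $Z^*$ be equal to $T$ over $A$ and to $Z$ over $X'$. For $x\in A$ the set $Z_x$ is dense, so $T_x$ has positive codimension. Hence $c_{Z^*}\ge c_Z$, and $Z^*$ satisfies the hypothesis of Lemma \ref{lem.cost}(2) with $e=1$. All costs in this proof are taken with respect to $Z^*$. In particular $P_Z(\Conf^\mu(X'))\in\Fil_{-|\mu|}$, so the Euler product over $X'$ converges at $t=1$.

Call a set of points \emph{tame} if it is independent and has fewer than $\theta$ elements. Call it \emph{terminal} if it is independent with exactly $\theta$ elements, or critical with fewer than $\theta$ elements. Terminal tuples have cost at least $\theta$, by Lemma \ref{lem.cost}(2) in the first case and by hypothesis in the second. Adding points one at a time shows:
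\begin{equation}\label{eq.extend}
\begin{gathered}
\text{if a set $\Sigma$, possibly infinite, is not tame, then every}\\
\text{tame subset of $\Sigma$ extends to a terminal subset of $\Sigma$.}
\end{gathered}
\end{equation}
The empty set is tame, so tuples of distinct points that are not tame also have cost at least $\theta$.

Let $V_A$ be the set of $f$ with $f(x)\in T_x$ for all $x\in A$. It contains $V^T$, and $Z^*(f)=A\sqcup Z(f)$ for $f\in V_A$. Let $V_A^\circ\subset V_A$ be the constructible set on which $Z^*(f)$ is tame. Let $E_\mu\subset\Conf^\mu(X')$ be the set of $\Gamma$ such that $A\cup\Gamma$ is tame, and put
\[ I_\mu=\{(f,\Gamma)\in V_A\times E_\mu:\Gamma\subset Z(f)\}. \]
This set is empty for $|\mu|\ge\theta$.

By Lemma \ref{lem.cost}(1), the pairs consisting of a section $f$ and a terminal tuple in $Z^*(f)$ form a set of dimension at most $N-\theta$. By \eqref{eq.extend}, the same bound holds for $V_A\setminus V_A^\circ$ and for the part of $I_\mu$ lying over it. Applying (F1) over $V_A^\circ$, we obtain
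\[
[V^T]\equiv[V^T\cap V_A^\circ]=\sum_\mu(-1)^{\|\mu\|}\big[I_\mu|_{V_A^\circ}\big]\equiv\sum_\mu(-1)^{\|\mu\|}[I_\mu]\mod\Fil_{N-\theta}.
\]

Let $W=H^0(A,\calB|_A)$, and let $\pi_A=[W^T]/[W]$ be the density of elements of $W$ that lie in $T$ at every point of $A$. By (F3) for the configurations $A\cup\Gamma$, we have $[I_\mu]=\bbL^N\pi_AP_Z(E_\mu)$. Moreover
\[ \pi_A\,P_Z(\Conf^\mu(X')\setminus E_\mu)\in\Fil_{-\theta}, \]
because the tuples $A\cup\Gamma$ that occur here are not tame. Therefore (F2) gives
\[
[V^T]\bbL^{-N}\equiv\pi_A\prod_{x\in X'}\Big(1-\frac{[Z]_x}{[\bbV(\calB)]_x}t\Big)\Big|_{t=1}\mod\Fil_{-\theta}.
\]
Finally, every subset of $A$ is independent for $W$. So (F1), (F3) and (F2) identify $\pi_A$ with the value at $t=1$ of the Euler product over $A$, and multiplicativity finishes the proof.
\end{proof}

\section{Non-admissible conditions}\label{sec.nonadmissible}

We now bound the dimension of $V^T$ when $Z$ is not admissible. We construct a complex of sheaves that plays the role of the random variable $1-\#Z(f)$, and estimate its $\theta$-th moment. Its tensor powers are analogous to the fiberwise joins in Vassiliev-type resolutions (cf.\ \cite{tommasi,aumonier,das-howe}). The size of the moment will be measured by the divisibility of Frobenius eigenvalues.

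\subsection{Reduction to the balanced case}
Since we are bounding a dimension, we may assume that $K$ is algebraically closed.

\begin{definition}
The set $Z$ is \emph{balanced} if there is a smooth irreducible subvariety $Y\subset X$ of dimension $n\ge1$, on which $\calB$ is free of rank $b$, such that $Z$ is a smooth irreducible subvariety of $Y\times\bbA^b$ whose fibers over $Y$ are all non-empty of dimension $b-n$.
\end{definition}

\begin{lemma}\label{lem.balanced}
If $Z$ is not admissible, then either $V^T$ is empty or $Z$ contains a balanced subset.
\end{lemma}
\begin{proof}
There is an irreducible $Y$ of positive dimension on which $\calB$ is free of some rank $b$, and $c_Z$ is constant with value $n\le\dim Y$. If $n\ge1$, replace $Y$ by an irreducible subvariety of dimension $n$, and take a $b$-dimensional irreducible subvariety of $Z|_Y$ that dominates $Y$. If $n=0$ and $b\ge1$, replace $Y$ by a curve, and take an irreducible hypersurface in the dense set $Z|_Y$ that dominates $Y$. In both cases, shrinking gives a balanced set. If $n=b=0$, then $T_x$ is empty for $x\in Y$, and so is $V^T$.
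\end{proof}

Shrinking $Z$ enlarges $V^T$, so the following theorem is all that we need.

\begin{theorem}\label{thm.zero}
If $Z$ is balanced and $V$ is $\theta$-generating along $Z$, then
\[ \dim V^T\le N-\theta+1. \]
\end{theorem}

The proof occupies the rest of this section. Replacing $X$ by $Y$, we have $\dim X=n$, $\dim Z=b$ and $c_Z=n$ everywhere, and the hypothesis says that
\begin{equation}\label{eq.crit}
\dim\Crit_u\le nu-\theta\qquad(0\le u<\theta).
\end{equation}
Spread out all the data over a finitely generated $\bbZ$-algebra. The hypotheses and the dimension of $V^T$ are unchanged over a dense open subset of its spectrum. So we may assume that $K=\bbF_q$, with $X$ and $Z$ smooth and geometrically irreducible.

Taking $u=0$ in \eqref{eq.crit} shows that every single point is independent. Hence
\[ \ev:V\times X\to X\times\bbA^b,\qquad(f,x)\mapsto(x,f(x)) \]
is a bundle of affine spaces, and $I=\ev^{-1}(Z)$ is smooth and geometrically irreducible of dimension $N$. The projection $\pi:I\to V$ has fibers $Z(f)$, and $V^T$ is the complement of its image.

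\subsection{The exceptional sections}
Let $S\subset V$ be the closure of the set of $f$ such that $Z(f)$ is infinite or contains a dependent set of at most $\theta$ points. Put $U=V\setminus S$.

\begin{lemma}\label{lem.exceptional}
For $0\le u\le\theta$, the set of pairs $(f,y)$, with $f\in S$ and $y$ an independent $u$-tuple in $Z(f)$, has dimension at most $N-\theta+u$. In particular $\dim S\le N-\theta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.cost}(1), the pairs $(f,y')$ with $y'$ a critical tuple in $Z(f)$ of length less than $\theta$ form a set of dimension at most $N-\theta$. The pairs with $y'$ an independent $\theta$-tuple in $Z(f)$ form a set $J$ of dimension at most $N$.

First consider pairs $(f,y)$ with $Z(f)$ infinite. Those for which $y$ extends inside $Z(f)$ to a critical tuple of length less than $\theta$ have dimension at most $N-\theta$. For the others, every extension of $y$ to $\theta$ distinct points of $Z(f)$ is independent. The fiber of $J$ over such a pair has dimension at least $\theta-u$, so these pairs have dimension at most $N-\theta+u$.

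Taking $u=0$, the sections with $Z(f)$ infinite have dimension at most $N-\theta$. So do those for which $Z(f)$ contains a dependent set of at most $\theta$ points, since such a set contains a critical tuple of length less than $\theta$. Hence $\dim S\le N-\theta$. The same bound follows for the pairs with $f\in S$ and $Z(f)$ finite.
\end{proof}

\subsection{The level of a complex}
Fix a prime $\ell\nmid q$. We work with bounded constructible complexes of $\Ql$-sheaves on varieties over $\bbF_q$, and view $R\Gamma_c$ as a complex on $\mathrm{Spec}\,\bbF_q$.

\begin{definition}
A complex $\calK$ has \emph{level at least $a$} if, for every $i$ and every closed point $y$, each eigenvalue of geometric Frobenius on the stalk of the $i$-th cohomology sheaf at $y$ is $q^{(i+a)\deg y}$ times an algebraic integer.
\end{definition}

We use Deligne's integrality theorem \cite[Th\'eor\`eme 5.2.2]{deligne}. It says that if a sheaf on a variety $Y$ has integral Frobenius eigenvalues at all closed points, then the eigenvalues on its $H^i_c$ are algebraic integers, divisible by $q^{i-\dim Y}$ when $i>\dim Y$.

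\begin{lemma}\label{lem.level}\hfill
\begin{enumerate}
\item Level at least $a$ is preserved by pullbacks and extensions. The shift $[1]$ raises the level by one, and levels add under tensor products.
\item If $\calK$ has level at least $a$ and its stalks vanish outside a set of dimension $y$, then $R\Gamma_c(\calK)$ has level at least $a-y$.
\item If $R\Gamma_c(Y,\Ql)$ has level at least $a$, then $\dim Y\le-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), apply Deligne's theorem to the $(i+a)$-th Tate twist of the $i$-th cohomology sheaf, for each $i$. For (3), if $y=\dim Y$, the eigenvalues on $H_c^{2y}(Y)\neq0$ are $q^y$ times roots of unity, so $y\ge2y+a$.
\end{proof}

\subsection{The sieving complex}
Let $\rho:X\times\bbA^b\to X$ and $\pr:V\times X\to V$ be the projections, and let $\mathbf 1_Z$ be the constant sheaf $\Ql$ on $Z$, extended by zero. Define
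\[
\calH=\rho^!R\rho_!\mathbf 1_Z=\rho^*R\rho_!\mathbf 1_Z(b)[2b],\qquad\calD=\mathrm{Cone}(\mathbf 1_Z\to\calH),
\]
using the adjunction map. One may think of $\calH$ as the mean of $\mathbf 1_Z$ along the fibers of $\rho$. The fibers of $Z$ have dimension $b-n$, so $\calH$ has level at least $n\ge1$, and $\calD$ has level at least $1$. Since the counit $R\rho_!\rho^!\to\mathrm{id}$ is an isomorphism, $R\rho_!\calD=0$.

Expanding the tensor power of the triangle $\calH\to\calD\to\mathbf 1_Z[1]$ gives, for $j\ge 1$, a triangle
\begin{equation}\label{eq.triangle}
\calH^{\otimes j}\to\calD^{\otimes j}\to\calR_j,
\end{equation}
where $\calR_j$ is an iterated extension of tensor products that each have a factor $\mathbf 1_Z[1]$. Thus $\calR_j$ has level at least $j$, and its stalks vanish outside $Z$.

\begin{lemma}\label{lem.local}
For a point $y$ of $X$ over a finite field and $j\ge1$, the complex $R\Gamma_c(\{y\}\times\bbA^b,\calD^{\otimes j})$ has level at least $j-b+n$.
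\end{lemma}
\begin{proof}
For $j=1$ the complex is zero. For $j\ge2$, the complex $\calD^{\otimes j}$ is an extension of $\calD\otimes\calR_{j-1}$ by $\calD\otimes\calH^{\otimes(j-1)}$. The latter contributes nothing, because $\calH$ is pulled back from $X$ and $R\rho_!\calD=0$. The former has level at least $j$, and on the fiber its stalks vanish outside $Z_y$.
\end{proof}

The complex $R\pr_!\ev^*\calH$ on $V$ is constant, with value $G=R\Gamma_c(Z,\Ql)(b)[2b]$. Now $G$ lies in degrees $\le0$, has level at least $0$, and has $H^0(G)=\Ql$. We obtain maps
\[ R\pi_!\Ql=R\pr_!\ev^*\mathbf 1_Z\longrightarrow G\longrightarrow\Ql \]
on $V$. Let $\tau$ be their composite and $\calC$ the cone of $\tau$. The octahedral axiom gives a triangle
\begin{equation}\label{eq.C}
\calC_1\to\calC\to\calC_0,\qquad\calC_1=R\pr_!\ev^*\calD,\qquad\calC_0=(\tau_{\le-1}G)[1].
\end{equation}
Here $\calC_0$ is pulled back from $\mathrm{Spec}\,\bbF_q$ and has level at least $1$.

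\begin{lemma}\label{lem.stalks}
The set $\Sigma=U\cap\pi(I)$ is open, and $\calC|_\Sigma$ has level at least $1$. On $U\setminus\Sigma=U\cap V^T$ we have $\calC=\Ql$.
\end{lemma}
\begin{proof}
The last statement is clear. Over $U$, the map $\pi$ is a quasi-finite map between smooth varieties of the same dimension. So it is flat, and $\Sigma$ is open. We may assume that $\Sigma$ is non-empty.

Since $\ev$ is a bundle of affine spaces and $R\rho_!\calD=0$, we have $R\Gamma_c(V,\calC_1)=0$. Hence $\tau$ induces an isomorphism on $H_c^{2N}$, so $\tau\ne0$. We have $\pi^!\Ql=\Ql$, so adjunction gives $\Hom(R\pi_!\Ql,\Ql)=H^0(I,\Ql)=\Ql$. The same holds over $U$, compatibly with restriction. Therefore $\tau|_U$ is a non-zero multiple of the trace map of the flat quasi-finite morphism $\pi$ \cite[XVII, 6.2.3]{sga4}.

On stalks, the trace map is the sum over the fiber weighted by the multiplicities. So $\tau$ is surjective on $\Sigma$, and $\calC|_\Sigma=(\ker\tau)[1]$. The Frobenius eigenvalues of $\ker\tau$ are roots of unity, which gives the claim.
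\end{proof}

\subsection{Estimating the moments}

\begin{proposition}\label{prop.moment}
For $0\le j\le\theta$, the complex $R\Gamma_c(U,\calC_1^{\otimes j})$ has level at least $j-N-1$.
\end{proposition}
\begin{proof}
The case $j=0$ follows from Lemma \ref{lem.level}(2). For $j\ge1$, the K\"unneth formula identifies the complex with $R\Gamma_c(U\times X^j,\calK)$, where $\calK$ is the tensor product of the $j$ pullbacks of $\ev^*\calD$.

Stratify $X^j$ so that, on each stratum $E$, the pattern of equalities among the coordinates is constant, and the distinct coordinates $y_1,\dots,y_s$ are either always independent or always dependent. Let $j_1,\dots,j_s$ be their multiplicities, and view $E$ as a subset of $X^s$. It suffices to bound the level of $R\Gamma_c(U\times E,\calK)$ for each $E$.

For $J\subset\{1,\dots,s\}$, let $\calK_J$ be the tensor product in which the factor $\calD^{\otimes j_a}$ is replaced by $\calR_{j_a}$ for $a\in J$, and by $\calH^{\otimes j_a}$ for $a\notin J$. By \eqref{eq.triangle}, $\calK$ is an iterated extension of the $\calK_J$. Put $h=s-|J|$. Then $\calK_J$ has level at least $j+(n-1)h$, and its stalk at $(f,y)$ vanishes unless the subtuple $y_J$ lies in $Z(f)$.

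\emph{Dependent strata.} Every tuple in $E$ begins with a critical tuple of length less than $\theta$, so $\dim E\le ns-\theta$ by \eqref{eq.crit}. If $f\in U$ and $y_J\subset Z(f)$, then $y_J$ is independent, by the definition of $S$. Hence the stalks of $\calK_J$ on $U\times E$ vanish outside a set of dimension at most
\[ \dim E+N-n|J|\le N+nh-\theta. \]
So $R\Gamma_c(U\times E,\calK_J)$ has level at least $j-N+\theta-h\ge j-N$.

\emph{Independent strata.} For a closed point $y\in E$, the map $V\to(\bbA^b)^s$ is a linear surjection, so
\[
R\Gamma_c(V\times\{y\},\calK)=R\Gamma_c(\bbA^{N-sb},\Ql)\otimes\bigotimes_{a=1}^sR\Gamma_c(\{y_a\}\times\bbA^b,\calD^{\otimes j_a}).
\]
By Lemma \ref{lem.local}, this has level at least $-(N-sb)+j-s(b-n)=j-N+ns$. Since $\dim E\le ns$, the complex $R\Gamma_c(V\times E,\calK)$ has level at least $j-N$.

By Lemma \ref{lem.exceptional}, the stalks of $\calK_J$ on $S\times E$ vanish outside a set of dimension at most $N-\theta+|J|+nh$. So $R\Gamma_c(S\times E,\calK_J)$ has level at least $j-N+\theta-s\ge j-N$, and the same follows for $R\Gamma_c(S\times E,\calK)$. The triangle
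\[ R\Gamma_c(S\times E,\calK)[-1]\to R\Gamma_c(U\times E,\calK)\to R\Gamma_c(V\times E,\calK) \]
now gives level at least $j-N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.zero}]
By \eqref{eq.C}, $\calC^{\otimes\theta}$ is an iterated extension of the complexes $\calC_1^{\otimes j}\otimes\calC_0^{\otimes(\theta-j)}$. So Proposition \ref{prop.moment} shows that $R\Gamma_c(U,\calC^{\otimes\theta})$ has level at least $\theta-N-1$. By Lemma \ref{lem.stalks}, $R\Gamma_c(\Sigma,\calC^{\otimes\theta})$ has level at least $\theta-N$, and there is a triangle
\[ R\Gamma_c(U,\calC^{\otimes\theta})\to R\Gamma_c(U\cap V^T,\Ql)\to R\Gamma_c(\Sigma,\calC^{\otimes\theta})[1]. \]
The middle term therefore has level at least $\theta-N-1$. By Lemma \ref{lem.level}(3), $\dim(U\cap V^T)\le N-\theta+1$. Since $\dim S\le N-\theta$, the theorem follows.
\end{proof}

\section{Dependent configurations and curves}\label{sec.curves}

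In this section $K$ is algebraically closed, $X$ is projective, and $\calL$ is ample. We show that a dependent set of $O(d)$ points has many points on one curve of bounded degree. For reduced points in $\bbP^n$, this follows from the Cayley--Bacharach theorem of \cite{banerjee}. We give a direct proof that applies to any ample line bundle.

\subsection{Reduced points}

\begin{proposition}\label{prop.CB}
For every $\lambda>0$ there is a constant $B_0$ with the following property. If $t\ge B_0$, and a set of at most $\lambda t$ points fails to impose independent conditions on $H^0(X,\calL^t)$, then at least $(\calL\cdot C)t-B_0$ of them lie on an integral curve $C\subset X$ with $\calL\cdot C\le B_0$.
\end{proposition}
\begin{proof}
Embed $X$ in $\bbP^\nu$ by a power $\calL^\alpha$, and choose $t_0$ so that $\calL^j$ is globally generated for $j\ge t_0$. Say that a non-empty finite set $\Gamma$ is $\mathrm{CB}(t)$ if every section of $\calL^t$ that vanishes at all but one of its points vanishes on $\Gamma$. A minimal set failing to impose independent conditions is $\mathrm{CB}(t)$. We use two observations.
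\begin{enumerate}
\item[(a)] If $\Gamma$ is $\mathrm{CB}(t)$, and a form $F$ of degree $a$ does not vanish on all of $\Gamma$, then $\Gamma\cap\{F\ne0\}$ is $\mathrm{CB}(t-\alpha a)$.
\item[(b)] A $\mathrm{CB}(t)$ set has more than $(t-t_0)/\alpha$ points. Otherwise, a product of linear forms and a section of some $\calL^j$ with $j\ge t_0$ would vanish at all of its points but one.
\end{enumerate}

\emph{Step 1.} We find $D,\eta>0$ such that, for large $t$, every $\mathrm{CB}(t)$ set of at most $2\lambda t$ points has at least $\eta t$ points on an integral curve in $X$ of degree at most $D$ in $\bbP^\nu$.

Fix an integer $a\ge8\lambda\alpha$. As long as the set imposes at least $\binom{a+2}2$ conditions on forms of degree $a$, choose such a form vanishing at $\binom{a+2}2-1\ge a^2/2$ of its points but not at all of them, and discard its zeros. This stops after at most $4\lambda t/a^2$ steps. By (a), the remaining set $\Gamma'$ is $\mathrm{CB}(t')$ for some $t'\ge t/2$.

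Let $Y\subset X$ be the common zero set of the forms of degree $a$ that vanish on $\Gamma'$. It imposes fewer than $\binom{a+2}2$ conditions on such forms. A surface projects onto a plane and so imposes at least that many; hence $\dim Y\le1$. By B\'ezout's theorem, the degrees of the irreducible components of $Y$ add up to at most a constant $D$. By (b), for large $t$ one of these components is a curve containing at least $t/(4\alpha D)$ points of $\Gamma'$.

\emph{Step 2.} Let $\Gamma$ be a $\mathrm{CB}(t)$ set of at most $\lambda t$ points, and let $C$ be a curve given by Step 1. Suppose that $\Gamma\not\subset C$. The curve $C$ is cut out set-theoretically by forms of degree $D$, so one of these forms vanishes on $C$ and at no point of $\Gamma\setminus C$. By (a), $\Gamma\setminus C$ is $\mathrm{CB}(t-\alpha D)$, and we repeat the process with this set.

While the exponent is at least $t/2$, Step 1 applies and each repetition removes at least $\eta t/2$ points. For large $t$ the process therefore ends after at most $2\lambda/\eta$ repetitions. It ends with a $\mathrm{CB}(t')$ set $\Gamma'\subset\Gamma$, where $t'\ge t-O(1)$, contained in an integral curve $C$ of degree at most $D$.

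\emph{Step 3.} Integral curves of degree at most $D$ have bounded arithmetic genus $p_a$, and form a bounded family. So for large $t$, uniformly in $C$, the map $H^0(X,\calL^{t'})\to H^0(C,\calL^{t'})$ is surjective. Hence the rank one torsion-free sheaf $\mathcal G=\mathcal I_{\Gamma'/C}\otimes\calL^{t'}$ on $C$ has $H^1(\mathcal G)\ne0$. By duality, $\mathcal G$ embeds in the dualizing sheaf $\omega_C$, and so
\[ (\calL\cdot C)t'+1-p_a-|\Gamma'|=\chi(\mathcal G)\le\chi(\omega_C)=p_a-1. \]
This gives $|\Gamma'|\ge(\calL\cdot C)t-O(1)$.
\end{proof}

\subsection{Jets}
We now take $\calB=\calP^r\calF(d)$ and $V=V_d$.

\begin{corollary}\label{cor.jets}
For every $\lambda>0$ there is a constant $B_1$ such that, for $d\ge B_1$, every dependent set of at most $\lambda d$ points has at least $(\calL\cdot C)d/(r+1)-B_1$ points on an integral curve $C\subset\Supp\calF$ with $\calL\cdot C\le B_1$.
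\end{corollary}
\begin{proof}
Choose $d_0$ so that, for $j\ge d_0$, the sections of $\calF(j)$ generate the $r$-jets at every point \cite[\S5.4]{bh}. Put $t=\lfloor(d-d_0)/(r+1)\rfloor$, and let $X_0$ be the reduced support of $\calF$. Points outside $X_0$ do not affect dependence, so let $\Gamma\subset X_0$ be dependent.

Suppose that $\Gamma$ imposes independent conditions on $H^0(X_0,\calL^t)$. For large $t$, these sections extend to $X$. So for each $x\in\Gamma$ there is a section $g_x\in H^0(X,\calL^t)$ that vanishes on $\Gamma\setminus\{x\}$ but not at $x$. The sections in $g_x^{r+1}H^0(X,\calF(d-(r+1)t))$ have an arbitrary jet at $x$ and zero jet at the other points of $\Gamma$. This contradicts dependence, so Proposition \ref{prop.CB} applies to $X_0$ and $\Gamma$.
\end{proof}

\section{The upper bounds}\label{sec.upper}

\subsection{Projective space}

\begin{proof}[Proof of Theorem \ref{thm.A}, parts (1) and (2)]
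The case $m=0$ is trivial, since the density and the Euler product lie in $\Fil_0$. Otherwise $d\ge m(r+1)-1$, so $V_d$ is $m$-generating for $r$-jets by \cite[\S5.4]{bh}. Part (1) is then Theorem \ref{thm.admissible}. Part (2) follows from Lemma \ref{lem.balanced} and Theorem \ref{thm.zero}.
\end{proof}

\subsection{General profiles}

\begin{proposition}\label{prop.generating}
In the setting of Theorem \ref{thm.B}, there is an integer $B_2$ with the following property. Suppose that $c_Z\ge c$, and that $c_Z(Y)\ge\dim Y$ for every irreducible $Y\subset X_{\overline K}$. Then, for all $d$ larger than a constant independent of $Z$, the space $V_d$ is $\theta$-generating along $Z$ with $\theta=\lfloor\kappa d/(r+1)\rfloor-B_2$.
\end{proposition}
\begin{proof}
Let $B_1$ be the constant of Corollary \ref{cor.jets} for $\lambda=\kappa$, and take $B_2\ge B_1+1$. Consider a critical tuple of length $u<\theta$. Adding a point makes it dependent, so at least $\gamma d/(r+1)-B_1-1$ of its points lie on an integral curve $C\subset\Supp\calF$ of degree $\gamma=\calL\cdot C$. Since $u<\theta$, we have $\gamma<\kappa$. The definition of $\kappa$ then gives $c(C)\ge e+1$, where $e=\lceil\kappa/\gamma\rceil$.

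The integral curves of degree less than $\kappa$ form a bounded family, and $c$ is constructible. So the number of points $x$ on such a curve with $c(x)\ne c(C)$ is at most a constant $B_3$. Our tuple therefore has a subtuple of length
\[ v=\lceil\gamma d/(r+1)-B_1-B_3-1\rceil \]
which lies on an integral curve of degree $\gamma$, and on which $c_Z\ge e+1$.

The set of all such $v$-tuples has dimension at most $v+O(1)$. Its cost is thus at least $ev-O(1)\ge\kappa d/(r+1)-O(1)$, with constants independent of $d$, $Z$ and $B_2$. There are finitely many possible $\gamma$, so Lemma \ref{lem.cost}(2), applied with zero excess, gives $w_Z(\Crit_u)\ge\kappa d/(r+1)-O(1)$. This is at least $\theta$ once $B_2$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}(1)]
Bounded values of $d$ are absorbed into $B$, because both terms lie in $\Fil_0$. If $T^c$ is admissible, Proposition \ref{prop.generating} applies to $Z=T^c$, and Theorem \ref{thm.admissible} gives the result.

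Otherwise we may assume, by Lemma \ref{lem.balanced}, that $T^c_{\overline K}$ contains a balanced set $Z$. Then $c_Z\ge c_{T^c}\ge c$, and $c_Z(Y)\ge\dim Y$ for all irreducible $Y$. Proposition \ref{prop.generating} and Theorem \ref{thm.zero} show that the sections avoiding $Z$ have codimension at least $\theta-1$. They include $V_d^T$, so $[V_d^T]/[V_d]\in\Fil_{1-\theta}$.
\end{proof}

\subsection{Families}
Let $g:X\to S$ be a projective morphism of varieties, with $\calL$ relatively ample and $\calF$ coherent. Take jets relative to $S$, put $V_d=\bbV(g_*\calF(d))$, and define $\kappa(c)$ using the curves in the geometric fibers of $g$. The set of $s\in S$ for which $T^c$ is admissible on $X_s$ is constructible. Define $\calE(T)$ to be the relative Euler product of \cite{bh} over this set, and zero over its complement.

\begin{corollary}\label{cor.families}
With these definitions, Theorem \ref{thm.B}(1) holds in the completed relative Grothendieck ring of $S$.
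\end{corollary}
\begin{proof}
The pairs $(X_s,\calF|_{X_s})$ form a bounded family. So for large $d$, the fiber of $g_*\calF(d)$ at every $s\in S$ surjects onto $H^0(X_s,\calF(d)|_{X_s})$, and the relative density restricts to the density for $X_s$. The constants in section \ref{sec.curves} and Proposition \ref{prop.generating} come from B\'ezout's theorem, Serre vanishing, and constructibility in bounded families of curves. Hence they can be chosen independently of $s$, and Theorem \ref{thm.B}(1) holds over every residue field with the same $B$.

Modulo the relevant step of the filtration, the Euler product is a finite sum. An identity placing the error in that step at a generic point of $S$ involves finitely many varieties, so it spreads out to an open subset. Noetherian induction completes the proof.
\end{proof}

\section{Optimality}\label{sec.optimal}

In this section $K$ is algebraically closed. We build conditions supported on a curve that attains the minimum in $\kappa(c)$. Holomorphic forms on symmetric powers have been used to obstruct identities in the Grothendieck ring by Larsen and Lunts \cite{ll}, and in its completion by Litt \cite{litt}. We use them, and Frobenius slopes in positive characteristic, for the same purpose.

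\subsection{A polynomial invariant}
For a variety $Y/\bbC$, let $\se(Y)\in\bbZ[\su,\sv]$ be its Hodge--Deligne polynomial. For $Y/\bbF_q$, fix a valuation on $\overline{\mathbb Q}$ with $\mathrm{val}(q)=1$. Let $\se(Y)$ be the sum of the terms $(-1)^i\su^{\mathrm{val}\,\xi}\sv^{w-\mathrm{val}\,\xi}$ over all Frobenius eigenvalues $\xi$ on the groups $H^i_c$, where $w$ is the weight of $\xi$ \cite{weil2}. In this case the exponents are rational. In both cases:
\begin{enumerate}
\item[(E1)] $\se$ extends to a ring homomorphism on $\calM$, with $\se(\bbL)=\su\sv$.
\item[(E2)] All exponents in $\se(Y)$ lie in $[0,\dim Y]$. Over $\bbF_q$ this holds because $\xi$ and $q^{\dim Y}/\xi$ are algebraic integers \cite[Corollaire 5.5.3]{deligne}.
\item[(E3)] If $Y$ is quasi-projective and $\se(Y)=\sum e_{\alpha\beta}\su^\alpha\sv^\beta$, then
\[ \sum_j\se(\Sym^jY)t^j=\prod_{\alpha,\beta}(1-\su^\alpha\sv^\beta t)^{-e_{\alpha\beta}}. \]
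This holds because $H_c^*(\Sym^jY)$ is the graded symmetric power of $H^*_c(Y)$; cf.\ \cite{cheah}.
\end{enumerate}
A relation in $\calM_K$ involves finitely many varieties and maps. It can therefore be descended and embedded into $\bbC$, or specialized to a finite field, and then $\se$ can be applied to it. For example, this shows that $\bbL^a\notin\Fil_{a-1}$.

\subsection{Dependent configurations on a curve}
Let $C\subset\Supp\calF$ be an integral curve, with normalization $\widetilde C$. The pullback of $\calF$ to $\widetilde C$ has positive rank, so it has an invertible quotient $\calN$. At a smooth point of $C$, the $r$-jets of $\calF(d)$ on $X$ surject onto the $(r+1)$-dimensional space of $r$-jets of $\calN(d)$ on $\widetilde C$. So for large $d$, if we put
\begin{equation}\label{eq.k}
k=\Big\lfloor\frac{h^0(\widetilde C,\calN(d))}{r+1}\Big\rfloor+1=\frac{(\calL\cdot C)\,d}{r+1}+O(1),
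\end{equation}
then \emph{any $k$ smooth points of $C$ are dependent}.

From now on $C$ attains the minimum in $\kappa(c)$. Let $C^\circ\subset C$ be a smooth affine dense open subset on which $c$ is constant and $\calB=\calP^r\calF(d)$ is free of rank $b$. We write $c$ also for this constant value, so that $c\le b$.

\subsection{Conditions of codimension one}\label{subsec.hyperplanes}
Suppose that $c\le1$, so that $\kappa=\calL\cdot C$. Choose a minimal dependent set $x_1,\dots,x_{k'}$ in $C^\circ$; then $k'\le k$. There are linear forms $\xi_i$ on $\calB|_{x_i}$, not all zero, with $\sum\xi_i(f(x_i))=0$ for all $f\in V_d$. By minimality, every $\xi_i$ is non-zero, and any $k'-1$ of the forms $f\mapsto\xi_i(f(x_i))$ are linearly independent.

Let $T^c$ be the union of the $k'$ hyperplanes $\ker\xi_i$. It is admissible, $T$ has profile at least $c$, and $\calE(T)=(1-\bbL^{-1})^{k'}$. Ordinary inclusion-exclusion gives
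\[ \frac{[V_d^T]}{[V_d]}-\calE(T)=(-1)^{k'}\big(\bbL^{1-k'}-\bbL^{-k'}\big)\notin\Fil_{-k'}. \]
Together with \eqref{eq.k}, this proves Theorem \ref{thm.B}(2) when $c\le1$.

\begin{proof}[Proof of the last assertion of Theorem \ref{thm.A}]
Any $m+1$ points on a line are dependent, since $(m+1)(r+1)>d+1$, while any $m$ points are independent. The construction above, with $k'=m+1$, gives an error outside $\Fil_{-m-1}$.

For $r=0$, forbid vanishing at the points of a fixed affine line. This forbidden set is not admissible. The set $V_d^T$ consists of the polynomials whose restriction to the affine line is a non-zero constant, and it has codimension $d=m-1$.
\end{proof}

\subsection{Conditions of higher codimension}
Now suppose that $c\ge2$, so that $\kappa=(c-1)(\calL\cdot C)$. Put $a=b+1-c$, so that $1\le a<b$, and let $N=\dim V_d$.

\subsubsection{The condition}
Choose a smooth projective curve $C''$ of genus at least $k$. In characteristic $p$, choose it to be defined over $\overline{\bbF}_p$ and to have $p$-rank at least $k$. Let $C'$ be a general very ample divisor on $\widetilde C\times C''$. It is a smooth irreducible curve, finite over both factors and separable over $\widetilde C$.

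Through the first factor, the function field of $(C')^a$ is a separably generated extension of $K(C)$ of transcendence degree $a-1$. It is therefore generated over $K(C)$ by $a$ elements. So there is an irreducible subvariety $Z^0\subset C^\circ\times\bbA^b$ that dominates $C^\circ$ and is birational to $(C')^a$. Its fibers have dimension at most $a-1=b-c$.

Let $V'$ be a finite-dimensional space of maps $C^\circ\to\bbA^b$ that is $(N+1)$-generating. For $j\le N+1$, consider the tuples $(f,g,x_1,\dots,x_j)$ with $f\in V_d$, $g\in V'$, the $x_i\in C^\circ$ distinct, and $f(x_i)-g(x_i)\in Z^0_{x_i}$ for all $i$. They form a set of dimension at most $N+\dim V'-(c-1)j$.

Let $T^c=Z$ be the translate of $Z^0$ by a general $g\in V'$. Then $Z$ is admissible and $T$ has profile at least $c$. The sets
\[ I_\mu=\{(f,\Gamma)\in V_d\times\Conf^\mu(C^\circ):\Gamma\subset Z(f)\} \]
satisfy $\dim I_\mu\le N-(c-1)|\mu|$ for $|\mu|\le N+1$. In particular, they are empty for all $|\mu|>N$.

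\subsubsection{The error term}
\begin{proof}[Proof of Theorem \ref{thm.B}(2) when $c\ge2$]
By \eqref{eq.k}, it suffices to show that the error does not lie in $\Fil_{-(c-1)k-1}$. All congruences below are modulo this subgroup. Let $\Lambda\subset\calM_K$ be the subgroup generated by the classes $[Y]\bbL^{-j}$ with $j<bk$.

By (F1) and the bound on $\dim I_\mu$,
\[ [V_d^T]\bbL^{-N}\equiv\sum_{|\mu|\le k}(-1)^{\|\mu\|}[I_\mu]\bbL^{-N}. \]
Stratify $\Conf^\mu(C^\circ)$ by the rank $j$ of the map $V_d\to\bigoplus_{x\in\Gamma}\calB|_x$. Over each stratum, $I_\mu$ is a piecewise trivial $\bbA^{N-j}$-bundle over its image in $\Conf^\mu_X(Z)$. For $|\mu|<k$ we have $j\le b|\mu|<bk$. For $|\mu|=k$ we also have $j<bk$, since every configuration is dependent. So the right-hand side lies in $\Lambda$.

In the expansion (F2) of $\calE(T)$, the term indexed by $\mu$ is $\pm[\Conf^\mu_X(Z)]\bbL^{-b|\mu|}$. It has dimension at most $-(c-1)|\mu|$, so it is negligible for $|\mu|>k$, and it lies in $\Lambda$ for $|\mu|<k$. For $|\mu|=k$, the space $\Conf^\mu_X(Z)$ is dense and open in $\prod_i\Sym^{m_i}Z$, which has dimension $ak$. Hence $\calE(T)$ is congruent to an element of $G_k\bbL^{-bk}+\Lambda$, where
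\[ G_k=\sum_{|\mu|=k}(-1)^{\|\mu\|}\prod_i[\Sym^{m_i}Z] \]
is the coefficient of $t^k$ in $\big(\sum_j[\Sym^jZ]t^j\big)^{-1}$.

If the error were negligible, we would therefore have
\[ G_k\in\bbL^{bk}\Lambda+\Fil_{ak-1}. \]
Pass to $\bbC$ or to a finite field, apply $\se$, and take the coefficient of $\su^{ak}\sv^0$. By (E2), this coefficient vanishes on $\Fil_{ak-1}$. It also vanishes on $\bbL^{bk}\Lambda$, where every exponent of $\sv$ is at least $1$.

On the other hand, (E2) and (E3) show that the coefficient for $G_k$ is $(-1)^k\binom{e}{k}$, where $e$ is the coefficient of $\su^a\sv^0$ in $\se(Z)$. By (E2), $e$ depends only on the birational class of $Z$. So $e=(-\gamma)^a$, where $\gamma$ is the genus of $C'$ in characteristic zero, and the $p$-rank of its specialization in characteristic $p$. Since $C'$ dominates $C''$, we have $\gamma\ge k$. Thus $e<0$ or $e\ge k$, and in both cases $\binom ek\ne0$. This contradiction proves the theorem.
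\end{proof}

\end{document}
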